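\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,margin=20mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathpazo,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[numbers,square,sort&compress]{natbib}
\usepackage{enumitem,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\var}{\varepsilon}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\W}{\mathcal W}
\newcommand{\T}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
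\newcommand{\Bary}{\operatorname{Bar}}
\newcommand{\dd}{\,\mathrm d}

\title{\bfseries Low energy sublevels and solvability of singular $N$-mean field equations with arbitrary exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the homotopy type of the low energy sublevels of the singular Dirichlet $N$-mean field functional, for all exponents greater than $-1$ and all positive parameters, resonant ones included. We compute their Betti numbers over any field. The known degree formula is the alternating sum of these numbers. We then characterize the nonresonant parameters at which the equation is solvable for every positive coefficient. The characterization is complete on domains with nontrivial mod $2$ homology, and holds on all other domains outside an explicit union of intervals.
\end{abstract}

\tableofcontents

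\section{Introduction}\label{sec:1}
Fix $N\ge2$, a smooth bounded connected domain $\Om\subset\R^N$, and a set $P=\{p_1,\dots,p_m\}\subset\Om$ of $m\ge0$ distinct points. This paper concerns the singular $N$-mean field equation
\begin{equation}\label{eq:main}
 -\Delta_Nu=\rho\frac{He^u}{\int_\Om He^u\dd x}\quad\text{in }\Om,\qquad u=0\quad\text{on }\pa\Om,
\end{equation}
where $\rho>0$ and
\begin{equation}\label{eq:H}
 H(x)=h(x)\prod_{i=1}^m|x-p_i|^{N\alpha_i},\qquad h\in C^1(\overline\Om),\quad \min_{\overline\Om}h>0,\quad \alpha_i>-1.
\end{equation}
Its weak solutions are the critical points of
\[
 J_\rho(u)=\frac1N\int_\Om|\nabla u|^N\dd x-\rho\ln\int_\Om He^u\dd x,\qquad u\in E=W^{1,N}_0(\Om).
\]
We write $J_\rho^{-L}=\{u\in E:J_\rho(u)\le-L\}$.

For $N=2$, the Leray--Schauder degree was computed by Chen--Lin \cite{CL03,CL15}. In the regular case on closed surfaces, Malchiodi \cite{M08} recovered it from the topology of low sublevels, using the barycenter method of Djadli--Malchiodi \cite{DM08}. For negative exponents on closed surfaces, Carlotto--Malchiodi \cite{CM12} introduced weighted barycenter spaces. Carlotto \cite{C14} decided when these spaces are contractible and also proved nonexistence results. For positive exponents, Malchiodi--Ruiz \cite{MR11} and Bartolucci--Malchiodi \cite{BM13} found improved Moser--Trudinger inequalities. They led in \cite{BM13} to solutions at nonresonant $\rho<8\pi\min_i(1+\alpha_i)$, and a full homological description of the sublevels was raised there as a further goal. Low sublevels at resonant parameters have been studied for regular two-dimensional problems; see \cite{ABL17,AHWZr}.

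For general $N$, the regular equation was treated by Esposito--Morlando \cite{EM15}. Ahmedou--Tang--Wang \cite[Theorem~1.4]{ATW26} identified $J_\rho^{-L}$ with a weighted barycenter space when all $\alpha_i\le0$ and $\rho$ is nonresonant. The closest work to ours is that of Ahmedou--Hu--Wang--Zhang \cite{AHWZ}. They allow arbitrary exponents and compute the degree, equivalently the Euler characteristic of $J_\rho^{-L}$, at every nonresonant parameter. They leave the homotopy type open. They also obtain solutions from a barycenter space in which positive singularities are treated as ordinary points. Two questions remain.
\begin{enumerate}[label=\textup{(Q\arabic*)},leftmargin=3.2em,itemsep=2pt]
\item What is the homotopy type of $J_\rho^{-L}$ for arbitrary exponents and arbitrary $\rho>0$?
\item For which nonresonant $\rho$ is \eqref{eq:main} solvable for every $h$?
\end{enumerate}
We answer (Q1) completely. We answer (Q2) except in one explicit case, described in Remark~\ref{rem:open}.

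Set
\[
 S_N=|\Sph^{N-1}|,\quad c_N=S_N\Big(\frac{N^2}{N-1}\Big)^{N-1},\quad \beta_i=(1+\alpha_i)^{N-1},\quad r=\frac\rho{c_N}.
\]
Give $p_i$ the weight $\beta(p_i)=\beta_i$ and every other point $x\in\Om$ the weight $\beta(x)=1$. For a finite set $c\subset\Om$ put $\beta(c)=\sum_{x\in c}\beta(x)$. We call $r$, or $\rho$, \emph{nonresonant} if $r$ is not in the locally finite set
\[
 \Sigma=\{\beta(c):c\subset\Om\text{ finite and nonempty}\}.
\]
The weighted barycenter space is
\begin{equation}\label{eq:Br}
 \B_r=\{\sigma\text{ a probability measure on }\Om:\ \supp\sigma\text{ is finite},\ \beta(\supp\sigma)<r\},
\end{equation}
with the weak topology. The empty space is regarded as noncontractible.

\begin{thm}\label{thm:homotopy}
Assume \eqref{eq:H} and let $\rho>0$ be arbitrary. For all sufficiently large $L$, the sublevel $J_\rho^{-L}$ is homotopy equivalent to $\B_r$.
\end{thm}

\begin{rem}
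If $\beta_i>1$, the weight can increase when an atom reaches $p_i$. Thus $\B_r$ need not be closed, and weak limits of low energy densities need not lie in $\B_r$. These obstacles are discussed in \cite[Remark~1.8]{ATW26} and \cite[Remark~3.1]{AHWZ}. Our proof does not project densities to their weak limits. To our knowledge, the case of positive exponents is new even for $N=2$.
\end{rem}

We next give the Betti numbers over a field $\F$. For a compact polyhedron $W$, let $\Bary_\ell(W)$ be the space of probability measures on $W$ with at most $\ell$ atoms, and put
\[
 \mathsf v_\ell(W)=\sum_{j\ge0}\dim\widetilde H_{j-1}(\Bary_\ell(W);\F)\,z^j,\qquad \mathsf v_0(W)=1.
\]
These polynomials belong to the unweighted theory; see Kallel--Karoui \cite{KK11}. For example, $\mathsf v_\ell(\Sph^1)=z^{2\ell}$, and $\mathsf v_\ell(W)=0$ if $\ell\ge1$ and $W$ is contractible.

Given a list $g$ of nonnegative numbers, arrange it as $g_1\le\dots\le g_k$, write $g_I=\sum_{i\in I}g_i$, and set
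\begin{equation}\label{eq:t}
 \mathsf t(g;s)=\sum_{\substack{I\subset\{2,\dots,k\}\\ g_I<s\le g_I+g_1}}z^{|I|}.
\end{equation}
Given $b=(b_0,\dots,b_m)\in(0,1]^{m+1}$, choose an index $\iota$ with $b_\iota$ minimal and set
\begin{equation}\label{eq:T}
 \mathsf T(b;s)=\sum_{\substack{\nu\in\N_0^{m+1}\\ \nu_\iota=0}}z^{2|\nu|-|J|}\,
 \mathsf t\Big(b_\iota,(1-b_j)_{j\in J};\ s-|\nu|+\sum_{j\in J}(1-b_j)\Big).
\end{equation}
Here $\N_0=\N\cup\{0\}$, $|\nu|=\sum_j\nu_j$ and $J=\{j:\nu_j>0\}$.

\begin{thm}\label{thm:betti}
Assume \eqref{eq:H} and let $\rho>0$ be arbitrary. For all sufficiently large $L$,
\begin{equation}\label{eq:P}
 \mathsf P_r(z):=\sum_{j\ge0}\dim H_j(E,J_\rho^{-L};\F)\,z^j
 =\sum_\ell\mathsf v_{\ell_0}(\overline\Om)\prod_{i=1}^m\mathsf v_{\ell_i}(\Sph^{N-1})\ \mathsf T(b(\ell);r-|\ell|).
\end{equation}
The sum runs over $\ell\in\N_0^{m+1}$ with $\ell_i<\beta_i$ for $1\le i\le m$, and
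\[
 b_0(\ell)=1,\qquad b_i(\ell)=\min\{1,\beta_i-\ell_i\}\quad(1\le i\le m).
\]
\end{thm}

Only finitely many terms are nonzero, and all have nonnegative coefficients. At a nonresonant parameter, $\mathsf P_r(-1)$ is the degree formula of \cite[Theorem~1.1]{AHWZ}; see Remark~\ref{rem:degree}. The degree can vanish by cancellation, whereas a single nonzero term in \eqref{eq:P} already produces a solution.

To state our answer to (Q2), choose a point $p_*\in\Om$ of least weight $\beta_*=\min\{1,\beta_1,\dots,\beta_m\}$ and define
\[
 \W=\bigcup_c\big(\beta(c),\beta(c)+\beta_*\big],
\]
where $c$ runs over all finite subsets of $\Om\setminus\{p_*\}$, including the empty set. If no exponent is negative, then $\W=(0,\infty)$. For negative exponents, $r\notin\W$ is the $p_1$-stability condition of \cite{CM12,C14}.

\begin{thm}\label{thm:solvability}
Fix $\Om$, $P$, the exponents $\alpha_i>-1$ and a nonresonant $\rho>0$. Consider the statements
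\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em,itemsep=0pt]
\item $\B_r$ is not contractible;
\item \eqref{eq:main} has a weak solution for every positive $h\in C^1(\overline\Om)$;
\item $r\in\W$.
\end{enumerate}
Then \textup{(a)}$\Rightarrow$\textup{(b)}$\Rightarrow$\textup{(c)}. The three statements are equivalent if at least one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em,itemsep=0pt]
\item $\widetilde H_*(\Om;\F_2)\ne0$;
\item $r\notin(k,k+\beta_*)$ for every integer $k\ge1$;
\item $\beta_i+\beta_j\le1$ for some $i\ne j$.
\end{enumerate}
\end{thm}

Positive singularities also produce solutions on domains with trivial topology.

\begin{cor}\label{cor:positive}
Assume \eqref{eq:H}, with $m\ge1$ and all $\alpha_i>0$. Let $\rho>0$ be nonresonant. Then \eqref{eq:main} has a weak solution in each of the following cases.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em,itemsep=0pt]
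\item $r<\max_i\big(\beta_i+\sum_{j\ne i}(\lfloor\beta_j\rfloor-1)\big)$.
\item $\beta_1$ and $\beta_2$ have fractional parts $0<b_1\le b_2$, and $b_2<r-k<\min\{b_1+b_2,1\}$ for some integer $k\ge\lfloor\beta_1\rfloor+\lfloor\beta_2\rfloor$.
\end{enumerate}
\end{cor}

For instance, let $\Om$ be a ball, let $N$ be odd and let all $\beta_i>2$. The degree vanishes for $r>2$ if $m=1$, and for $r>3$ if $m=2$. The barycenter space used in \cite{AHWZ} is contractible. Neither criterion of \cite{AHWZ} applies in these ranges. Corollary~\ref{cor:positive} gives solutions for all nonresonant $r<\beta_1$ when $m=1$, and on infinitely many intervals when $m=2$ and $\beta_1,\beta_2\notin\N$.

\begin{rem}\label{rem:open}
On a ball with $H=|x|^{N\alpha_1}$ and $\alpha_1>0$, there is no solution for $r\ge\beta_1$; see the proof of \cite[Lemma~4.7]{AHWZ}. Hence Corollary~\ref{cor:positive}(i) is optimal for $m=1$, and (c) does not imply (b) on every domain. We do not know whether (b) implies (a) when (i)--(iii) of Theorem~\ref{thm:solvability} all fail. We make no claim about solvability at resonant parameters.
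\end{rem}

We now describe the proofs. Following Bartolucci--Malchiodi \cite{BM13}, we measure distances near $p_i$ in the cylindrical metric. Concentration at $k$ separated places near $p_i$ then has weight $\min\{k,\beta_i\}$. Lemma~\ref{lem:improved} proves this in every dimension. The functions whose mass is carried by a separated family of balls of total weight less than $r$ are contracted by spherical averaging and dilation. This device, and the use of nested balls, come from \cite{ATW26}.

We combine the two ingredients in a comparison principle, Proposition~\ref{prop:comparison}. It applies to the low sublevels, to $\B_r$, and to a third space whose chain complex splits explicitly. Resonant parameters are reached through a lower bound for the energy of blowing-up solutions. Nonexistence is obtained by concentrating $h$ at $p_*$.

Section~\ref{sec:2} contains the energy bound and the deformation lemma. The exponential inequalities and the contraction are proved in Section~\ref{sec:3}, and the comparison principle in Section~\ref{sec:4}. Section~\ref{sec:5} computes the homology. The main results are deduced in Section~\ref{sec:6}.

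\section{Concentration and energy of solutions}\label{sec:2}
\subsection{Notation and known estimates}
Write $q=N/(N-1)$, $\gamma=Nq$, $Z=\Om\setminus P$, $\theta(x)=\beta(x)^{1/(N-1)}$ and $\|u\|=\|\nabla u\|_{L^N(\Om)}$. We use the normalized quantities
\[
 Q(u;A)=\frac1{Nc_N}\int_A|\nabla u|^N\dd x,\qquad M_A(u)=\int_AHe^u\dd x,\qquad I_s(u)=Q(u)-s\ln M(u),
\]
and omit $A$ when $A=\Om$. Thus $J_\rho=c_NI_r$. Moser's inequality \cite{M71} gives
\begin{equation}\label{eq:MT}
 \ln\int_Be^v\dd x\le Q(v;B)+\ln|B|+C_N,\qquad v\in W^{1,N}_0(B),
\end{equation}
for bounded open sets $B$.

Let $p\in\Om$, $\theta=\theta(p)$ and $\beta=\beta(p)$. Young's inequality gives $\beta(y-N\theta)\le|y|^N/(N\gamma^{N-1})$ for all real $y$. Let $G\subset\Sph^{N-1}$ have positive measure, and let $v(R)$ be the mean of $u(p+R\omega)$ over $\omega\in G$. Take $y=-R\,\pa_Ru$ and integrate against $\mathrm d\omega\dd R/R$. For $R_1<R_2$ we obtain
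\begin{equation}\label{eq:radial}
 \beta\Big(v(R_1)-v(R_2)-N\theta\ln\frac{R_2}{R_1}\Big)\le\frac{S_N}{|G|}\,Q\big(u;\,p+(R_1,R_2)G\big).
\end{equation}

Solutions of \eqref{eq:main} are nonnegative and bounded. If $u_j$ is bounded in $E$, $s_j\to s$ and $I_{s_j}'(u_j)\to0$, then a subsequence converges to a critical point of $I_s$. For these facts see \cite[Section~2.1]{AHWZ}. We also use the following results.
\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=3em,itemsep=2pt]
\item \cite[Proposition~2.1]{AHWZ} Let $u_j$ solve \eqref{eq:main} with fixed $H$ and parameters $\rho_j\to\rho$. Along a subsequence, either $u_j$ is bounded in $L^\infty\cap E$, or $\rho_j/M(u_j)\to0$ and the right-hand sides converge weakly on $\overline\Om$ to $c_N\sum_{x\in c}\beta(x)\delta_x$, with $c\subset\Om$ finite and nonempty. In the second case $r=\beta(c)\in\Sigma$.
\item \cite[Theorems~1.1 and 1.2]{DHM00} If $u\in E$ and $-\Delta_Nu=f\in L^1(\Om)$, then $\|\nabla u\|_{L^{N,\infty}(\Om)}\le C\|f\|_{L^1(\Om)}^{1/(N-1)}$.
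\item \cite[Lemma~2.1]{EM15}, \cite[Section~2.1]{AHWZ} There is $a_N>0$ with the following property. If $-\Delta_Nw=f\ge0$ in a smooth bounded domain $B$, and $\varphi$ is $N$-harmonic with the same trace, then $\int_B\exp\big(a_N|w-\varphi|/\|f\|_{L^1(B)}^{1/(N-1)}\big)\le C(N,|B|)$.
\item \cite[Theorem~1.1]{KV86} If $w$ is $N$-harmonic in a punctured neighborhood of $0$ and $w=O(|\ln|x||)$, then $|x|\nabla w(x)+ax/|x|\to0$ as $x\to0$, for some $a\in\R$. By inversion, the same statement holds at infinity.
\item \cite[Lemma~2.3]{EM15} If $-\Delta_Nw=f=Ve^w$ in $B$, with $0<V\in C^1(\overline B)$ and $w\in C^{1,\eta}(\overline B)$, then for $y\in\R^N$
\[
 \int_B\big(N+(x-y)\cdot\nabla\ln V\big)f=\int_{\pa B}\Big(f-\frac{|\nabla w|^N}N\Big)(x-y)\cdot\nu+|\nabla w|^{N-2}\pa_\nu w\,(x-y)\cdot\nabla w.
\]
This holds on balls and on intersections of $\Om$ with small balls. It remains valid for finite energy solutions when $V$ has a factor $|x-y|^{N\alpha}$ with $\alpha>-1$; see the proof of \cite[Proposition~2.1]{AHWZ}.
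\end{enumerate}
The local $L^\infty$ and $C^{1,\eta}$ estimates that we need are collected in \cite[Appendix~A]{EM15}.

\subsection{Local analysis of concentration points}
The next lemma is a local form of the Pohozaev argument in \cite{EM15,AHWZ}.

\begin{lem}\label{lem:local}
Let $G\subset\R^N$ be open and let $F\subset G$ be finite. Let $w_j\in W^{1,N}_{\rm loc}\cap L^\infty_{\rm loc}$ solve
\[
 -\Delta_Nw_j=f_j=b_jH_je^{w_j},\qquad 0<b_j\to0,
\]
on open sets exhausting $G$. Assume that $\int f_j+\|\nabla w_j\|_{L^{N,\infty}}\le C$, that $w_j$ is bounded in $L^1_{\rm loc}(G)$, and that $\ln H_j$ is bounded in $C^1_{\rm loc}(G\setminus F)$. Then, along a subsequence, there is a finite set $S\supset F$ such that $f_j\to0$ in $C^0_{\rm loc}(G\setminus S)$, $w_j$ converges in $C^1_{\rm loc}(G\setminus S)$, and $f_j\rightharpoonup c_N\sum_{z\in S}\sigma_z\delta_z$ in $G$.

Suppose that $H_j=|x-z|^{N(\theta-1)}V_j$ in a fixed neighborhood of $z\in S$, with $\theta>0$ and $0<V_j\in C^1$.
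\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em,itemsep=0pt]
\item If $(x-z)\cdot\nabla\ln V_j\le C|x-z|$ near $z$, then $\sigma_z\le\theta^{N-1}$.
\item If $|\nabla\ln V_j|\le C$ near $z$, then $\sigma_z\in\{0,\theta^{N-1}\}$.
\item If $G=\R^N$, the factorization holds everywhere and $\nabla\ln V_j\to0$ locally uniformly, then $\sum_{y\in S}\sigma_y\in\{0,\theta^{N-1}\}$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $f_j\dd x$ converges vaguely. Let $S$ consist of $F$ and the atoms of the limit with mass at least a small constant $\var_0(N)$. Each point of $G\setminus S$ is the center of a ball on which $\int f_j<\var_0$ for large $j$. The $N$-harmonic replacement $\varphi_j$ on this ball satisfies $\varphi_j\le w_j$. Hence $\varphi_j^+$ is bounded in $L^1$, and $\varphi_j$ is locally bounded above. By (F3), $e^{w_j}$ is locally bounded in $L^2$. The local estimates now bound $w_j$ in $L^\infty_{\rm loc}$ and then in $C^{1,\eta}_{\rm loc}$. Since $b_j\to0$, the convergence statements follow.

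The limit $w$ is $N$-harmonic off $S$, and $\nabla w\in L^{N,\infty}$. The interior gradient estimate gives $|\nabla w|\le C/|x-z|$ near $z$, so (F4) applies. Computing the flux through a small sphere gives $c_N\sigma_z=S_N|a|^{N-2}a$, that is, $a=\gamma\sigma_z^{1/(N-1)}$.

Apply (F5) on $B_R(z)$ with $y=z$. Let $j\to\infty$ and then $R\to0$. The boundary integral tends to $\frac{N-1}NS_Na^N=Nc_N\sigma_z^q$. The interior integral is
\[
 \int_{B_R(z)}\big(N\theta+(x-z)\cdot\nabla\ln V_j\big)f_j.
\]
We obtain $\sigma_z^q\le\theta\sigma_z$ in case (i), and equality in case (ii). For (iii), use the same computation with $R\to\infty$ and (F4) at infinity.
\end{proof}

\subsection{A lower energy bound and deformation of sublevels}
\begin{prop}\label{prop:energy}
Let $u_j$ solve \eqref{eq:main} with fixed $H$ and parameters $\rho_j\to\rho>0$. Then $\inf_jI_r(u_j)>-\infty$.
\end{prop}
\begin{proof}
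It suffices to find a subsequence along which $I_r(u_j)$ is bounded below. We may assume the second alternative in (F1). Let $f_j$ be the right-hand sides and put $\Lambda_j=\ln M(u_j)$. Choose $R$ small. By (F2) and Lemma~\ref{lem:local}, $u_j$ is bounded on $\pa B_R(p)$ for $p\in c$. Since $\beta(c)=r$, it is enough to prove
\begin{equation}\label{eq:localenergy}
 Q(u_j;B_R(p))\ge\beta(p)\Lambda_j-C,\qquad p\in c.
\end{equation}
If $p\notin P$, then $\int_{B_R(p)}e^{u_j}\ge C^{-1}e^{\Lambda_j}$. We get \eqref{eq:localenergy} by applying \eqref{eq:MT} to $(u_j-C)^+$.

Now let $p=0\in P$. Write $\beta=\beta(p)$, $\theta=\theta(p)$ and $H=|x|^{N(\theta-1)}V$. Choose $\var_j\to0$ with $\int_{B_{\var_j}}f_j=c_N\beta/2$. Let $m_j$ be the mean of $u_j$ on $\pa B_{\var_j}$, and set
\[
 w_j(y)=u_j(\var_jy)-m_j,\qquad g_j=m_j+N\theta\ln\var_j.
\]
Then
\[
 -\Delta_Nw_j=\rho_je^{g_j-\Lambda_j}|y|^{N(\theta-1)}V(\var_jy)e^{w_j}\quad\text{in }B_{R/\var_j}.
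\]
The bound in (F2) is invariant under dilation. Hence $w_j$ is bounded in $W^{1,1}_{\rm loc}(\R^N)$, and its means on fixed spheres are bounded. By \eqref{eq:radial}, for each fixed $A\ge1$,
\begin{equation}\label{eq:neck}
 Q(u_j;B_R\setminus B_{A\var_j})\ge\beta g_j-C_A.
\end{equation}
This proves \eqref{eq:localenergy} if $g_j-\Lambda_j$ is bounded below along a subsequence.

Otherwise Lemma~\ref{lem:local} applies to $w_j$ with $G=\R^N$ and $F=\{0\}$. The choice of $\var_j$ gives $\sigma_0\le\beta/2$, so $\sigma_0=0$ by (ii). It also shows that the limit measure is not zero. By (ii) and (iii), $\beta$ is an integer and the limit consists of exactly $\beta$ atoms of mass $c_N$, all different from $0$.

Let $B$ be a small ball centered at one of these atoms. Then $w_j$ is bounded on $\pa B$ and $\int_Be^{w_j}\ge C^{-1}e^{\Lambda_j-g_j}$. By \eqref{eq:MT}, $Q(w_j;B)\ge\Lambda_j-g_j-C$. Choose these $\beta$ balls disjoint and contained in $B_A$. Adding their energies to \eqref{eq:neck} gives \eqref{eq:localenergy}.
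\end{proof}

From now on we fix $r>0$, and $r_0\in(0,r)$ with $[r_0,r)\cap\Sigma=\varnothing$. The proof of the next lemma follows Lucia \cite{L07}, in the form used in \cite[Lemma~3.6]{AHWZ}.

\begin{lem}\label{lem:descent}
\textup{(i)} There is $T_0>0$ such that, for $T\ge T_0$ and $r_0<s\le r$, the inclusions of $\{I_s<-T\}$ and $\{I_s\le-T\}$ into $\{I_r\le-T_0\}$ are homotopy equivalences.

\textup{(ii)} If $r\notin\Sigma$ and $I_r$ has no critical point, then $\{I_r\le-T\}$ is contractible for every $T>0$.
\end{lem}
\begin{proof}
By (F1) and Proposition~\ref{prop:energy}, $I_r$ is bounded below on the set of critical points of the functionals $I_s$, $r_0\le s\le r$. In case (i), choose $T_0$ so that $Y^*=\{I_r\le-T_0\}$ contains none of them. In case (ii), (F1) allows us to increase $r_0$ so that there are no such critical points, and we put $Y^*=E$. The smaller sets in the statement lie in $Y^*$, because $\ln M>0$ on them.

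The function $\mu(u)=\min_{r_0\le s\le r}\|I_s'(u)\|$ is positive near $Y^*$. By compactness of bounded Palais--Smale sequences, it has a positive lower bound on bounded subsets of $Y^*$. The set $\{I_s'(u):r_0\le s\le r\}$ is a segment. Separation and a partition of unity therefore give a locally Lipschitz field $X$ near $Y^*$ with
\[
 \|X\|\le1,\qquad \langle I_s'(u),X(u)\rangle\le-\tfrac14\mu(u)\quad(r_0\le s\le r).
\]
Its flow $\eta$ exists on $Y^*$ for all positive times and decreases all these functionals.

Let $s>r_0$. If $I_s$ were bounded below along a trajectory, the identity $(s-r_0)Q=sI_{r_0}-r_0I_s$ would make the trajectory bounded. Then $I_s$ would decrease at least linearly, a contradiction. Thus every trajectory enters the open set $\{I_s<-T\}$ and stays there. A partition of unity gives a continuous function $\tau\ge0$ on $Y^*$ with $I_s(\eta(\tau(u),u))<-T$. The homotopy $\eta(\lambda\tau(u),u)$, $0\le\lambda\le1$, preserves $Y^*$ and each smaller set in the statement. Both assertions follow.
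\end{proof}

\section{Exponential inequalities and local contractions}\label{sec:3}
\subsection{Balls adapted to the singularities}
For $x\in\Om$ and $S\subset\Om$, set
\[
 R_x=\dist\big(x,\pa\Om\cup(P\setminus\{x\})\big),\qquad D_t(x)=B_{tR_x}(x),\qquad D_t(S)=\bigcup_{x\in S}D_t(x).
\]
We call $t>0$ \emph{small} if $t\le1/100$. For $x\in\Om$ and $y\in Z$ we have $R_y\le R_x+|x-y|$. Hence, for $t\le1/3$,
\begin{equation}\label{eq:engulf}
 D_t(x)\cap D_t(y)\ne\varnothing\quad\Longrightarrow\quad R_y\le2R_x\ \text{ and }\ D_t(y)\subset D_{5t}(x).
\end{equation}
Since $D_t(x)\cap P\subset\{x\}$, it follows that
\begin{equation}\label{eq:engulf2}
 S\subset D_t(c)\quad\Longrightarrow\quad D_t(S)\subset D_{5t}(c).
\end{equation}

A set $F$ is \emph{$t$-separated} if the balls $D_t(x)$, $x\in F$, are pairwise disjoint. The \emph{capped weight} of a finite set $F\subset\Om$ is
\[
 w_t(F)=\#(F\setminus D_t(P))+\sum_{p\in P}w_{t,p}(F),\qquad
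 w_{t,p}(F)=\begin{cases}\beta(p),&p\in F,\\ \min\{\beta(p),\#(F\cap D_t(p))\},&p\notin F.\end{cases}
\]
It is monotone and subadditive in $F$. Fix an integer $k_0>r+1+m+\sum_i\beta_i$.

Let $x\in Z$ and $t\le1/3$, and let $u_{x,t}$ be the mean of $u$ on $D_t(x)$. For each $\var>0$,
\begin{equation}\label{eq:localMT}
 \ln M_{D_{t/2}(x)}(u)\le u_{x,t}+\ln\big(H(x)R_x^N\big)+(1+\var)Q(u;D_t(x))+C_\var.
\end{equation}
To see this, note that $H\le CH(x)$ on $D_t(x)$, and rescale this ball to $B_1$. Put $e=\|\nabla u\|_{L^N(B_1)}$ and $v=(u-u_{x,t}-Ae)^+$. The Sobolev--Poincar\'e inequality in $L^{2N}$ gives $\|v\|_{L^N}^N\le CA^{-N}e^N$. Apply \eqref{eq:MT} to $\zeta v$, where $\zeta$ is a cutoff equal to one on $B_{1/2}$. Then take $A$ large and absorb $Ae$ by Young's inequality.

If $\dist(x,P)\ge\kappa>0$, then $R_x$ is comparable to $\dist(x,\pa\Om)$. Hardy's inequality in $\Om$ then gives
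\begin{equation}\label{eq:Hardy}
 |u_{x,t}|\le C(t,\kappa)\|u\|.
\end{equation}

\subsection{Concentration estimates}
\begin{lem}\label{lem:cover}
For small $t$ and $\var>0$ there is $C$ such that, for all nonempty open $A\subset\Om$ and all $u\in E$,
\[
 M_A(u)\le C(1+Q(u))\sup_{x\in A\cap Z}M_{D_t(x)}(u)+Ce^{\var Q(u)}.
\]
\end{lem}
\begin{proof}
Let $F$ be a maximal $(t/5)$-separated subset of $A\cap Z$. By \eqref{eq:engulf}, the balls $D_t(x)$, $x\in F$, cover $A\cap Z$, and the balls $D_{2t}(x)$ have bounded overlap.

Since $H\in L^s$ for some $s>1$, H\"older's inequality and \eqref{eq:MT} bound the mass of $\{\dist(\cdot,P)<2\kappa\}$ by $C\kappa^{1/C}e^{CQ(u)}$. Take $\kappa=e^{-C'(1+Q(u))}$, with $C'$ so large that this bound is at most one. There are at most $C(1+Q(u))$ points $x\in F\cap D_{1/4}(P)$ with $\dist(x,P)\ge\kappa$. There are at most $C/\var$ points $x\in F$ with $Q(u;D_{2t}(x))>\var Q(u)/4$. We estimate the balls around both groups by the supremum.

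For each remaining $x\in F\setminus D_{1/4}(P)$, \eqref{eq:localMT} and \eqref{eq:Hardy} give
\[
 M_{D_t(x)}(u)\le CR_x^N\exp\big(C\|u\|+\tfrac\var2Q(u)\big).
\]
Since $\sum_{x\in F}R_x^N\le C$, these terms add up to at most $Ce^{\var Q(u)}$.
\end{proof}

For $N=2$ and a positive singularity, the constant in the next lemma was found in \cite{BM13}.

\begin{lem}\label{lem:improved}
For each $\var>0$ there is $t_0>0$ with the following property. For $t\le t_0$ there is $C$ such that
\[
 w_t(F)\min_{x\in F}\ln M_{D_{t/2}(x)}(u)\le(1+\var)Q(u)+C
\]
for all $u\in E$ and all nonempty $t$-separated sets $F\subset Z$ with $\#F\le k_0$.
\end{lem}
\begin{proof}
Let $\Lambda$ be the minimum on the left. If $x\in F\setminus D_t(P)$, then \eqref{eq:localMT} and \eqref{eq:Hardy} give
\begin{equation}\label{eq:far}
 \Lambda\le(1+\var)Q(u;D_t(x))+C(1+\|u\|).
\end{equation}

For $p\in P$, let $G_p\subset\Sph^{N-1}$ be the set of directions of the rays from $p$ that miss $D_t(F)$. Since $R_y\le|y-p|$ for $y\in F$, each ball excludes a cap of angular radius at most $\arcsin t$. Thus $S_N/|G_p|\le1+\var$ if $t_0$ is small enough. The cones $C_p=p+(0,R_p/4)G_p$ are disjoint from each other and from $D_t(F)$. Let $v$ be the mean over $G_p$, as in \eqref{eq:radial}.

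Let $x\in F\cap D_t(p)$, so that $R_x=|x-p|$. The trace and Poincar\'e inequalities on $B_{2R_x}(p)\setminus B_{R_x/2}(p)$ are scale invariant. They give $|u_{x,t}-v(R_x)|\le C\|u\|$. Moreover,
\[
 |v(R_p/4)|\le C\|u\|,\qquad \ln(H(x)R_x^N)=N\theta(p)\ln R_x+O(1).
\]
Combining \eqref{eq:localMT} with \eqref{eq:radial} on $(R_x,R_p/4)$, we find
\begin{equation}\label{eq:near}
 \Lambda\le(1+\var)\Big(Q(u;D_t(x))+\frac{Q(u;C_p)}{\beta(p)}\Big)+C(1+\|u\|).
\end{equation}
Put $k_p=\#(F\cap D_t(p))$. Multiply \eqref{eq:near} by $\min\{1,\beta(p)/k_p\}$, sum over $x$ and $p$, and add the inequalities \eqref{eq:far}. Each energy occurs with total coefficient at most $1+\var$. Hence
\[
 w_t(F)\Lambda\le(1+\var)Q(u)+C(1+\|u\|).
\]
Young's inequality finishes the proof, after renaming $\var$.
\end{proof}

\subsection{Contraction on separated balls}
Let $K>1$. A \emph{$K$-cluster} is a set $A=D_t(c)$ such that $Kt$ is small and $c$ is a nonempty $Kt$-separated set with $\beta(c)<r$. By the choice of $r_0$, we then have $\beta(c)<r_0$. For $s,T>0$ and open $A\subset\Om$, set
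\[
 E_{s,T}(A)=\{u\in E:Q(u)+T<s\ln M_A(u)\}.
\]
These sets are open and increase with $s$ and $A$. Also $E_{s,T}(\Om)=\{I_s<-T\}$.

\begin{lem}\label{lem:contract}
Let $r_0<s<s'$. For all sufficiently large $K$ and $T$, the following holds for every $K$-cluster $A$. The set $E_{s,T}(A)$ is nonempty, and each of its compact subsets is contractible in $E_{s',T}(A)$.
\end{lem}
\begin{proof}
Write $A=D_t(c)$ and choose $\var>0$ with $(1+\var)s<s'$.

\textbf{Step 1:} Averaging. For $x\in c$, let $\bar u_x$ be the spherical mean of $u$ about $x$. Let $\eta_x$ be the radial function which equals one on $\pa D_{\sqrt Kt}(x)$, vanishes outside $D_{Kt}(x)\setminus D_t(x)$, and is affine in $\ln|y-x|$ on the two intermediate annuli. Set
\[
 u_\lambda=u-\lambda\sum_{x\in c}\eta_x(u-\bar u_x),\qquad 0\le\lambda\le1.
\]
On each annulus,
\[
 \nabla u_\lambda=(1-\lambda\eta_x)\nabla u+\lambda\eta_x\nabla\bar u_x-\lambda(u-\bar u_x)\nabla\eta_x.
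\]
By convexity and Jensen's inequality on spheres, the sum of the first two terms has $L^N$ norm at most that of $\nabla u$. By Poincar\'e's inequality on spheres, the $L^N$ norm of the last term is at most $C/\ln K$ times that of $\nabla u$. For large $K$ we obtain
\[
 Q(u_\lambda)\le(1+\var)Q(u),\qquad M_A(u_\lambda)=M_A(u).
\]
This homotopy maps $E_{s,T}(A)$ into $E_{s',T}(A)$. The function $u_1$ has constant trace on each sphere $\pa D_{\sqrt Kt}(x)$.

\textbf{Step 2:} Dilation. Let $v\in E$ have constant traces on these spheres, and let $a\ge0$. Put $v^a=v$ outside $D_{\sqrt Kt}(c)$. To define $v^a$ in one ball, translate it to $B_R(0)$, write $\theta=\theta(x)$ and $\kappa=e^{-a/(q\theta)}$, and set
\[
 v^a(y)=\begin{cases}v|_{\pa B_R}+\gamma\theta\ln(R/|y|),&\kappa R\le|y|\le R,\\ v(y/\kappa)+Na,&|y|\le\kappa R.\end{cases}
\]
The map $(v,a)\mapsto v^a$ is continuous into $E$, and $v^0=v$. The logarithmic part has energy $\beta(x)a$, and $\kappa^{N\theta}e^{Na}=e^a$. On $D_t(x)$, the ratio of any two values of $H(y)|y-x|^{-N(\theta-1)}$ is bounded by a constant $e^{C_0}$ depending only on $H$ and $\Om$. Therefore
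\begin{equation}\label{eq:dilation}
 Q(v^a)=Q(v)+\beta(c)a,\qquad \ln M_A(v^a)\ge\ln M_A(v)+a-C_0.
\end{equation}
If $u\in E_{s,T}(A)$, then $\ln M_A(u)>T/s$. For large $T$, every $a\ge0$ and $v=u_1$, we get
\[
 Q(v^a)+T<(1+\var)s\ln M_A(u)+s'a\le s'\big(\ln M_A(u)+a-C_0\big)\le s'\ln M_A(v^a).
\]
Thus the dilation stays in $E_{s',T}(A)$.

\textbf{Step 3:} Removal of the profile. Let $u$ range over a compact set. By \eqref{eq:dilation},
\[
 Q((\lambda u_1)^a)\le C+\beta(c)a,\qquad \ln M_A((\lambda u_1)^a)\ge a-C,
\]
uniformly for $0\le\lambda\le1$. Since $\beta(c)<s$, all these functions lie in $E_{s,T}(A)$ when $a$ is large. Decreasing $\lambda$ from one to zero contracts the family to a single function. Taking $\lambda=0$ also shows that $E_{s,T}(A)\ne\varnothing$.
\end{proof}

\section{Weighted barycenters and comparison of sublevels}\label{sec:4}
\subsection{Admissible sets}
A set $S\subset\Om$ is \emph{$t$-admissible} if $S\subset D_t(c)$ for some finite $c$ with $\beta(c)<r$. The nonempty finite $t$-admissible sets form a simplicial complex $V_t$, which increases with $t$.

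A covering of $S$ may or may not use a given singular point. We need a rule for this choice that is monotone in $S$. For finite $S$, let $P_t(S)$ be the set of $p\in P$ such that some $t$-separated set $F_p\subset S\cap D_t(p)$ has $w_t(F_p)=\beta(p)$. This set increases with $S$ and contains $S\cap P$.

\begin{lem}\label{lem:packing}
Let $t$ be small and let $S\subset\Om$ be finite.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em,itemsep=0pt]
\item If $S$ is $t$-admissible, then $w_{5t}(F)<r$ for every $5t$-separated $F\subset S$.
\item If $w_t(F)<r$ for every $t$-separated $F\subset S$, then there is $c\subset S\cup P_t(S)$ with $\beta(c)<r$ and $S\cup P_t(S)\subset D_{25t}(c)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $S\subset D_t(c)$ with $\beta(c)<r$. If $x\in c\cap Z$ and $y\in F\cap D_t(x)$, then $x\in D_{5t}(y)$ by \eqref{eq:engulf}. So $D_t(x)$ contains at most one point of $F$. If $p\in c\cap P$, then $w_{5t}(F\cap D_t(p))\le\beta(p)$. Subadditivity gives $w_{5t}(F)\le\beta(c)$.

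(ii) Let $F'$ be a maximal $t$-separated subset of $S\setminus D_{25t}(P_t(S))$, and put $c=F'\cup P_t(S)$. Note that $F'\subset Z$. The covering property follows from maximality and \eqref{eq:engulf}. For $p\in P_t(S)$ we have $D_t(F_p)\subset D_{5t}(p)$, and this ball misses $D_t(F')$ by \eqref{eq:engulf}. Hence $F=F'\cup\bigcup_{p\in P_t(S)}F_p$ is $t$-separated. If $p\notin P_t(S)$, then $F'\cap D_t(p)$ has fewer than $\beta(p)$ points. Consequently $\beta(c)=w_t(F)<r$.
\end{proof}

Fix $K>1$ and put $\Theta=5(5K)^{k_0}$. For a simplex $S$ of $V_t$, define
\[
 t_j=125\,\Theta^jt,\qquad N_j(S)=D_{t_j}\big(S\cup P_{5t}(S)\big).
\]
These open sets increase with $j$ and with $S$.

\begin{lem}\label{lem:hull}
If $Kt_{j+1}$ is small, then $N_j(S)$ is $5t_j$-admissible, and there is a $K$-cluster $A$ with
\[
 N_j(S)\subset A\subset N_{j+1}(S).
\]
\end{lem}
\begin{proof}
Lemma~\ref{lem:packing} and \eqref{eq:engulf2} give $c\subset S\cup P_{5t}(S)$ with $\beta(c)<r$ and $N_j(S)\subset D_\tau(c)$, where $\tau=5t_j$. Suppose that two of the balls $D_{K\tau}(x)$, $x\in c$, meet. One of their centers lies in $Z$. Delete it and replace $\tau$ by $5K\tau$. By \eqref{eq:engulf}, the set $D_\tau(c)$ can only grow. After fewer than $k_0$ such steps we have a $K$-cluster with $\tau\le t_{j+1}$.
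\end{proof}

\subsection{A comparison principle}
Fix an integer $n\ge3$, a constant $K>1$ and $\delta>0$. An \emph{$n$-model} is a family of subsets $Y_j(A)$ of a topological space, indexed by $0\le j\le2n+2$ and by open sets $A\subset\Om$, and increasing in both indices. We require that $Y=Y_n(\Om)$ be paracompact and Hausdorff, and that there be open sets $U_x\subset Y$, $x\in\Om$, for which the following hold.
\begin{enumerate}[label=\textup{(M\arabic*)},leftmargin=3.2em,itemsep=1pt]
\item The inclusion $Y\subset Y_{2n+2}(\Om)$ is a weak homotopy equivalence.
\item $Y_n(A)\subset\bigcup_{x\in A}U_x$ for all $A$, and $U_x\subset Y_{n+1}(D_\delta(x))$ for all $x$.
\item If $S$ is finite and $\bigcap_{x\in S}U_x\ne\varnothing$, then $S$ is $\delta$-admissible.
\item If $A$ is a $K$-cluster, then $Y_0(A)\ne\varnothing$. For $j\le2n+1$, every map from a sphere into $Y_j(A)$ extends to a map from the ball into $Y_{j+1}(A)$.
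\end{enumerate}
A superscript $(n)$ denotes the $n$-skeleton.

\begin{prop}\label{prop:comparison}
There is $\delta_0=\delta_0(n,K,k_0)>0$ with the following property. Let $Y$ and $Y'$ be $n$-models with the same $K$ and the same $\delta\le\delta_0$. Let $e':\cL'\to Y'$ be a weak homotopy equivalence from a simplicial complex. Then there is a map $\cL'^{(n)}\to Y$ inducing isomorphisms on $\pi_k$ and on $H_k$ for $k\le n-2$.
\end{prop}
\begin{proof}
Put $\Gamma=625\,\Theta^{n+1}$. Choose $\delta_0$ so that $Kt_{2n+3}$ is small for $t=\Gamma^2\delta_0$. Throughout, $\delta\le t\le\Gamma^2\delta$. We use the fact that two maps from a CW complex into a simplicial complex are homotopic if their values at each point lie in a common simplex.

\textbf{Step 1:} Maps in both directions. By (M2) and (M3), a locally finite partition of unity subordinate to $\{U_x\}$ defines a map $\pi:Y\to V_\delta$. By Lemma~\ref{lem:hull} and (M4), induction over the skeleta gives a map $\phi_t:V_t^{(n)}\to Y$ with
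\begin{equation}\label{eq:carrier}
 \phi_t(S)\subset Y_k(N_{k+1}(S))\quad\text{for each $k$-simplex }S.
\end{equation}
Indeed, the boundary of $S$ is already mapped into $Y_{k-1}(N_k(S))$, and a $K$-cluster lies between $N_k(S)$ and $N_{k+1}(S)$.

\textbf{Step 2:} The composition on $Y$. Let $e:\cL\to Y$ be a weak homotopy equivalence from a simplicial complex. Subdivide $\cL^{(n)}$ so that $e$ maps the closed star of each vertex $v$ into some $U_{g(v)}$. By (M3), $g$ defines a simplicial map $\cL^{(n)}\to V_\delta^{(n)}$, and $g\simeq\pi e$ in $V_\delta$. We claim that
\begin{equation}\label{eq:first}
 \phi_tg\simeq e\quad\text{as maps }\cL^{(n)}\to Y.
\end{equation}
Let $\sigma$ be a $k$-simplex of the subdivision and let $S=g(\sigma)$. By (M2) and \eqref{eq:carrier}, both maps send $\sigma$ into $Y_{n+1}(N_{n+1}(S))$. By Lemma~\ref{lem:hull} and (M4), we construct inductively a homotopy that sends $\sigma\times[0,1]$ into $Y_{n+2+k}(N_{n+2+k}(S))$. It takes values in $Y_{2n+2}(\Om)$, so (M1) gives \eqref{eq:first}.

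\textbf{Step 3:} The composition on $V_t$. We claim that
\begin{equation}\label{eq:second}
 \pi\phi_t\text{ is homotopic in $V_{\Gamma t}$ to the inclusion of }V_t^{(n)}.
\end{equation}
For $z\in V_t^{(n)}$, let $S(z)$ be the smallest simplex containing $z$. By \eqref{eq:carrier} and (M2), there is $x(z)\in N_{n+1}(S(z))$ with $\phi_t(z)\in U_{x(z)}$. The sets
\[
 O_z=\{z':\phi_t(z')\in U_{x(z)},\ S(z')\supset S(z)\}
\]
form an open cover. A subordinate partition of unity, with $O_z$ assigned to the vertex $x(z)$, defines a map $\psi:V_t^{(n)}\to V_\delta$. By (M3), $\psi\simeq\pi\phi_t$. The vertices occurring in $\psi(z')$ lie in $N_{n+1}(S(z'))$. This set contains $S(z')$ and is $\Gamma t$-admissible by Lemma~\ref{lem:hull}. Hence $\psi$ is homotopic in $V_{\Gamma t}$ to the inclusion.

\textbf{Step 4:} Comparison. Construct $\pi'$, $\phi_t'$ and $g'$ for $Y'$ in the same way. Choose cellular maps $a_t:\cL^{(n)}\to\cL'^{(n)}$ and $b_t:\cL'^{(n)}\to\cL^{(n)}$ with
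\[
 e'a_t\simeq\phi_t'g,\qquad eb_t\simeq\phi_tg'.
\]
Let $t\le\Gamma\delta$. By \eqref{eq:second}, $g'a_t\simeq\pi'\phi_t'g\simeq g$ in $V_{\Gamma t}$. On $\cL^{(n-1)}$, this homotopy can be pushed into $V_{\Gamma t}^{(n)}$. Applying $\phi_{\Gamma t}$ and using \eqref{eq:first}, we obtain $eb_{\Gamma t}a_t\simeq e$ on $\cL^{(n-1)}$. By symmetry, $e'a_{\Gamma t}b_t\simeq e'$ on $\cL'^{(n-1)}$.

Thus $b_{\Gamma\delta}a_\delta$ and $a_{\Gamma^2\delta}b_{\Gamma\delta}$ both induce isomorphisms on $\pi_k$ and $H_k$ for $k\le n-2$. So does $b_{\Gamma\delta}$, and $eb_{\Gamma\delta}$ is the required map.
\end{proof}

\subsection{Three models}
Besides the low sublevels and $\B_r$, we use a third space. Let $X$ be a locally finite polyhedron with disjoint closed subpolyhedra $X^1,\dots,X^m$. Let $\C_r(X)$ be the set of finitely supported probability measures $\sigma$ on $X$ such that
\begin{equation}\label{eq:cap}
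 \#\Big(\supp\sigma\setminus\bigcup_iX^i\Big)+\sum_{i=1}^m\min\{\beta_i,\#(\supp\sigma\cap X^i)\}<r.
\end{equation}
Its elements with at most $k$ atoms, all in a given compact subset of $X$, form a weakly compact set. We give $\C_r(X)$ the direct limit topology of these sets. It is paracompact and Hausdorff.

Push-forward by a map that sends each $X^i$ into the corresponding subpolyhedron does not increase the left side of \eqref{eq:cap}. Hence the homotopy type of $\C_r(X)$ depends only on that of $(X;X^1,\dots,X^m)$. We define $\C_r(Z)$ by taking $X^i=\overline{D_{\delta'}(p_i)}\setminus\{p_i\}$ with $\delta'$ small. Its homotopy type does not depend on $\delta'$.

\begin{prop}\label{prop:models}
For every $n\ge3$ there are $K$ and $\delta\le\delta_0$ for which each of the following spaces is the space $Y$ of an $n$-model: an open subset of $E$ homotopy equivalent to $\{I_r\le-T_0\}$, the space $\B_r$, and the space $\C_r(Z)$.
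\end{prop}
\begin{proof}
Choose $r_0<s_0<\dots<s_{2n+2}<r$ and $\var>0$ with $(1+\var)s_{2n+2}<r$. Choose $K$ so that Lemma~\ref{lem:contract} applies to all pairs $(s_j,s_{j+1})$. Then choose $\delta\le\delta_0$ so that $\delta'=\delta/25$ is at most the constant $t_0$ of Lemma~\ref{lem:improved}. The level $T$ is chosen last.

\textbf{Step 1:} Low sublevels. Put $Y_j(A)=E_{s_j,T}(A)$. Put $U_x=Y\cap Y_{n+1}(D_{\delta'/2}(x))$ for $x\in Z$, and $U_p=\varnothing$ for $p\in P$. For large $T$, Lemma~\ref{lem:descent} gives (M1) and the homotopy type of $Y$, while Lemma~\ref{lem:contract} gives (M4).

Let $u\in Y_n(A)$, so that $M_A(u)>e^{(Q(u)+T)/s_n}$. Apply Lemma~\ref{lem:cover} with $1/r$ in the exponent. For large $T$,
\[
 \sup_{x\in A\cap Z}M_{D_{\delta'/2}(x)}(u)\ge\frac{M_A(u)}{2C(1+Q(u))}>e^{(Q(u)+T)/s_{n+1}}.
\]
This proves (M2).

Let $u\in\bigcap_{x\in S}U_x$. Suppose that a $\delta'$-separated set $F\subset S$ has $w_{\delta'}(F)\ge r$. Keeping at most $\lceil\beta_i\rceil$ points in each $D_{\delta'}(p_i)$ and at most $\lceil r\rceil$ other points, we may assume $\#F\le k_0$. Lemma~\ref{lem:improved} gives
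\[
 \frac r{s_{n+1}}(Q(u)+T)<(1+\var)Q(u)+C,
\]
which is false for large $T$. Now Lemma~\ref{lem:packing}(ii) gives (M3).

\textbf{Step 2:} The space $\B_r$. Put $Y_j(A)=\{\sigma\in\B_r:\sigma(A)=1\}$ for $j\le n$, and $Y_j(A)=\{\sigma\in\B_r:\sigma(A)>0\}$ for $j>n$. Property (M1) is trivial.

Let $A=D_t(c)$ be a $K$-cluster. Then $\delta_x\in Y_0(A)$ for $x\in c$. Choose a continuous $\chi:\Om\to[0,1]$ that is positive exactly on $A$. Normalizing the measures $(1-\lambda+\lambda\chi)\sigma$, $0\le\lambda\le1$, deforms $\{\sigma(A)>0\}$ into $\{\sigma(A)=1\}$ without enlarging supports. Next shrink each ball of $A$ linearly to its center. The weight of the support is unchanged before the final time, and is at most $\beta(c)$ at that time. We end in the simplex of probability measures on $c$. This proves (M4).

Call $x$ \emph{heavy} for $\sigma$ if $\sigma(\{x\})\ge1/k_0$. Every $\sigma\in\B_r$ has a heavy point. For $\sigma_0\in\B_r$, the set
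\[
 O(\sigma_0)=\{\sigma:\sigma(D_\delta(\supp\sigma_0))>1-1/k_0\}
\]
is an open neighborhood of $\sigma_0$. All heavy points of its elements lie in the $\delta$-admissible set $D_\delta(\supp\sigma_0)$. Since $\B_r$ is metrizable, the cover by these sets has an open star refinement $\mathcal O$. Take the union of the members of $\mathcal O$ that contain a measure for which $x$ is heavy, and let $U_x$ be its intersection with $\{\sigma(D_\delta(x))>0\}$.

If $\sigma(A)=1$, then $\sigma\in U_x$ for a heavy point $x\in A$. This gives (M2). If $\sigma\in\bigcap_{x\in S}U_x$, then each $x\in S$ is heavy for some measure in the star of $\sigma$. That star lies in one set $O(\sigma_0)$. This gives (M3).

\textbf{Step 3:} The space $\C_r(Z)$. Put $Y_j(A)=\{\sigma:\sigma(A)>0\}$ for all $j$. Put $U_x=Y_0(D_{\delta'}(x))$ for $x\in Z$, and $U_p=\varnothing$ for $p\in P$. Properties (M1) and (M2) are clear.

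By \eqref{eq:cap}, every $\sigma\in\C_r(Z)$ is supported in $D_{5\delta'}(c)$ for some $c$ with $\beta(c)<r$. If $\sigma\in U_x$, then \eqref{eq:engulf} and \eqref{eq:engulf2} give
\[
 x\in D_{5\delta'}(\supp\sigma)\subset D_\delta(c).
\]
This proves (M3).

For (M4), let $A=D_t(c)$ be a $K$-cluster. First deform to measures with $\sigma(A)=1$, as in Step 2. Shrink each ball of $A$ centered in $P$ by the factor $\delta'$. Contract each other ball $D_t(x)$ linearly to a point $z_x\in D_t(x)$, chosen in $X^i$ if the ball meets $X^i$. Such a ball meets at most one $X^i$. By convexity, points of $X^i$ stay in $X^i$, so \eqref{eq:cap} is preserved. The resulting measures are supported in
\[
 \{z_x:x\in c\cap Z\}\cup\bigcup_{p_i\in c}(X^i\cap A).
\]
All finitely supported probability measures on this set satisfy \eqref{eq:cap}, because $\beta(c)<r$. They form a nonempty convex set, which proves (M4).
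\end{proof}

\section{Homology of weighted barycenter spaces}\label{sec:5}
We treat $\C_r$ as Dold \cite{D58} treats symmetric products, with exterior powers in place of symmetric powers. The last step below is the matching argument for threshold complexes; see \cite{PW13} and \cite[Proposition~3.4]{AHWZ}. We use the convention $\widetilde H_{-1}(\varnothing;\F)=\F$.

\begin{prop}\label{prop:homology}
The polynomial $\sum_j\dim\widetilde H_{j-1}(\C_r(Z);\F)z^j$ equals the right side of \eqref{eq:P}.
\end{prop}
\begin{proof}
\textbf{Step 1:} A finite polyhedron. By an isotopy, move the small balls about the points of $P$ into disjoint half-balls adjacent to $\pa\Om$. Their complement in $\overline\Om$ is then a boundary connected sum of $\overline\Om$ and $m$ spherical shells. Collapse each shell onto its inner sphere and each connecting handle onto an arc. We may therefore replace $Z$ by a finite polyhedron
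\[
 X=X^0\cup\T\cup X^1\cup\dots\cup X^m.
\]
Here $X^0\cong\overline\Om$ and $X^i\cong\Sph^{N-1}$, $i\ge1$, are disjoint. The tree $\T$ has vertices $e_i\in X^i$, $0\le i\le m$, and edges joining $e_0$ to each other $e_i$. The subpolyhedra in \eqref{eq:cap} are $X^1,\dots,X^m$.

\textbf{Step 2:} The chain complex. Regard $X$ as a simplicial set, and let $X_k$ be its set of $k$-simplices, degenerate ones included. The subsets of $X_k$ satisfying \eqref{eq:cap} form a finite simplicial complex. As $k$ varies, these complexes form a simplicial space. Its realization is $\C_r(X)$, through the map
\[
 \Big(\sum_l\lambda_l\delta_{x_l},\tau\Big)\longmapsto\sum_l\lambda_l\delta_{(x_l,\tau)},\qquad x_l\in X_k,\quad\tau\in\Delta^k,
\]
because realization commutes with finite products and with colimits.

Give the exterior algebra $\Lambda\F[X_k]$ the antiderivation $\pa$ with $\pa x=1$ for $x\in X_k$. It is the augmented chain complex of the full simplex on $X_k$, with degrees raised by one. Let $\Lambda^{<r}$ be the span of the monomials satisfying \eqref{eq:cap}. This is a simplicial chain complex. Grade it by the exterior degree plus $k$. Its total complex has homology $\widetilde H_{j-1}(\C_r(X);\F)$ in degree $j$.

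\textbf{Step 3:} Splitting. Let $\widetilde\F[\,\cdot\,]$ denote the kernel of the augmentation. As simplicial vector spaces,
\[
 \F[X]=\F[\T]\oplus\bigoplus_{i=0}^m\widetilde\F[X^i],
\]
and $\pa$ vanishes on each $\widetilde\F[X^i]$. Condition \eqref{eq:cap} depends only on the degrees of a monomial in $\F[X^1],\dots,\F[X^m]$ and in the span of the remaining simplices. The decomposition respects these degrees, since $\F[X^i]=\F e_i\oplus\widetilde\F[X^i]$. Hence $\Lambda^{<r}$ is a direct sum over $\ell\in\N_0^{m+1}$, where $\ell_i$ is the degree in $\widetilde\F[X^i]$.

In the summand indexed by $\ell$, the presence of $e_i$, $i\ge1$, raises the weight by
\[
 \min\{\beta_i,\ell_i+1\}-\min\{\beta_i,\ell_i\}.
\]
If $\ell_i\ge\beta_i$, this number is zero. Multiplication by $e_i$ then contracts the summand. If $\ell_i<\beta_i$ for all $i\ge1$, the number is $b_i(\ell)$, and the summand is
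\[
 \bigotimes_{i=0}^m\Lambda^{\ell_i}\widetilde\F[X^i]\ \otimes\ \Lambda^{<r-|\ell|}(\T;b(\ell)).
\]
Here $\Lambda^{<s}(\T;b)$ is spanned by the monomials of weight less than $s$, where $e_i$ has weight $b_i$ and all other simplices of $\T$ have weight one.

Apply the same splitting to any finite polyhedron $W$ with $m=0$ and $\ell<r\le\ell+1$. The tree is then a point, and only one summand has homology. Thus
\begin{equation}\label{eq:v}
 \Lambda^\ell\widetilde\F[W]\ \text{ has Poincar\'e polynomial }\ \mathsf v_\ell(W),
\end{equation}
with the grading of Step 2. By the Eilenberg--Zilber and K\"unneth theorems, it remains to show that $\Lambda^{<s}(\T;b)$ has Poincar\'e polynomial $\mathsf T(b;s)$.

\textbf{Step 4:} The tree. This complex is the one associated in Step 2 with $\T$, the subpolyhedra $\{e_i\}$ and the caps $b_i$. By homotopy invariance, we may replace $\T$ by the tree with the same vertices whose edges $\T^j$, $j\ne\iota$, join $e_\iota$ to $e_j$. Then
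\[
 \F[\T]=\F e_\iota\oplus\bigoplus_{j\ne\iota}\widetilde\F[\T^j].
\]
For a simplex $x\ne e_\iota$, put $\tilde x=x-e_\iota$ and give it the weight of $x$. Since $e_\iota$ has the least weight, this change of basis preserves the span of the monomials of weight less than $s$.

In simplicial degree $k$, the space $\widetilde\F[\T^j]$ has the basis $\tilde e_j,\tilde x_1,\dots,\tilde x_k$, where $x_1,\dots,x_k$ are the nonconstant $k$-simplices of the edge. A monomial is nondegenerate exactly when it contains every $\tilde x_l$. For $\nu_j\ge1$, the normalized complex of $\Lambda^{\nu_j}\widetilde\F[\T^j]$ therefore has two generators:
\[
 \tilde x_1\wedge\dots\wedge\tilde x_{\nu_j}\quad(k=\nu_j),\qquad
 \tilde e_j\wedge\tilde x_1\wedge\dots\wedge\tilde x_{\nu_j-1}\quad(k=\nu_j-1).
\]
Their degrees are $2\nu_j$ and $2\nu_j-1$, and their weights are $\nu_j$ and $\nu_j-1+b_j$. One outer face maps the first generator to the second, up to sign. All other faces vanish. The factor $\Lambda\F e_\iota$ is also a two-term complex, with $\pa e_\iota=1$ and weights $b_\iota$ and $0$.

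The Eilenberg--Zilber maps and homotopies are built from simplicial operators, so they do not raise weights. Thus $\Lambda^{<s}(\T;b)$ is equivalent to a direct sum over $\nu$ of truncated tensor products of two-term complexes. For a given $\nu$, with $J=\{j:\nu_j>0\}$, the lowest generator has degree $2|\nu|-|J|$ and weight $|\nu|-\sum_{j\in J}(1-b_j)$. Passing to the upper generator in one factor raises the weight by the corresponding entry of
\[
 g=\big(b_\iota,(1-b_j)_{j\in J}\big).
\]
After shifting degrees, the summand has as basis the subsets $I$ of entries with $g_I<s'$, where
\[
 s'=s-|\nu|+\sum_{j\in J}(1-b_j).
\]
Its differential is the usual simplicial boundary.

Order $g$ increasingly. The sets $I$ with $g_{I\cup\{1\}}<s'$ span a cone, which is acyclic. The quotient has as basis the sets $I\not\ni1$ with $g_I<s'\le g_I+g_1$. Its differential vanishes, because $g_{I\setminus\{j\}}+g_1\le g_I<s'$ for $j\in I$. Its Poincar\'e polynomial is $\mathsf t(g;s')$. Summing over $\nu$ gives \eqref{eq:T}.
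\end{proof}

The next fact is known; see \cite{KK11}. We include the short proof.

\begin{lem}\label{lem:nonzero}
Let $\F=\F_2$ and let $W$ be a connected finite polyhedron with $\widetilde H_*(W;\F_2)\ne0$. Then $\mathsf v_\ell(W)\ne0$ for all $\ell\ge0$.
\end{lem}
\begin{proof}
Let $\ell\ge1$, and choose $k\ge1$ with $\widetilde H_k(W;\F_2)\ne0$. A nonzero homology class splits off a chain complex over a field. By the Dold--Kan correspondence, $\widetilde\F_2[\Delta^k/\pa\Delta^k]$ is therefore a retract of $\widetilde\F_2[W]$. By \eqref{eq:v}, it suffices to treat $W=\Sph^k$. The compact polyhedron $\Bary_\ell(\Sph^k)$ is a manifold of dimension $\ell(k+1)-1$ outside $\Bary_{\ell-1}(\Sph^k)$, which has codimension $k+1\ge2$. So it has a nonzero fundamental class modulo $2$.
\end{proof}

\section{Proof of main results}\label{sec:6}
\begin{proof}[Proof of Theorem~\ref{thm:homotopy}]
We first check that $\B_r$ has the homotopy type of a finite complex. By a collar, we may replace $\Om$ by $\overline\Om$ in \eqref{eq:Br}. Identify $\overline\Om$ with a compact Euclidean polyhedron. As in \cite[Lemma~3.4]{AHWZ}, finitely many polynomial moments embed the compact space $\Bary_{k_0}(\overline\Om)$ in a Euclidean space. The image of $\B_r$ is semialgebraic by the Tarski--Seidenberg theorem. Every semialgebraic set is homotopy equivalent to a finite complex; see \cite[Chapter~9]{BCR98}.

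Let $\cL'\simeq\B_r$ be such a complex, of dimension at most $d\ge0$. Let $L\ge c_NT_0$. By Lemma~\ref{lem:descent}, $J_\rho^{-L}$ is homotopy equivalent to an open subset of $E$, so it has the homotopy type of a CW complex. For every $n\ge d+3$, Propositions~\ref{prop:comparison} and \ref{prop:models} give a map
\[
 \Phi_n:\cL'\to J_\rho^{-L}
\]
inducing isomorphisms on $\pi_k$ for $k\le n-2$.

On the universal covers of the components, $\Phi_n$ induces isomorphisms on $H_k$ for $k\le n-3$. Since $n$ is arbitrary, the universal covers of the components of $J_\rho^{-L}$ have no homology above degree $d$. Hence $\Phi_{d+3}$ induces isomorphisms on $\pi_0$, on $\pi_1$, and on all homology groups of the universal covers. By Whitehead's theorem it is a homotopy equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:betti}]
Since $E$ is contractible, $H_j(E,J_\rho^{-L};\F)\cong\widetilde H_{j-1}(J_\rho^{-L};\F)$. Propositions~\ref{prop:comparison} and \ref{prop:models}, with $n\ge j+3$, identify this group with $\widetilde H_{j-1}(\C_r(Z);\F)$. Now apply Proposition~\ref{prop:homology}.
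\end{proof}

\begin{rem}\label{rem:degree}
At a nonresonant parameter, \cite[Proposition~4.1]{AHWZ} shows that the degree equals $\mathsf P_r(-1)$, with $\F=\mathbb Q$. At $z=-1$ we have $\sum_\ell\mathsf v_\ell(W)x^\ell=(1-x)^{\chi(W)-1}$; see \cite{KK11}. By Step 4 of Proposition~\ref{prop:homology}, $\mathsf T(b;s)$ is then the sum of the coefficients of the powers below $x^s$ in $(1-x)^{1-m}\prod_{i=1}^m(1-x^{b_i})$. Thus the degree is the sum of the coefficients of the powers below $x^r$ in
\[
 (1-x)^{\chi(\Om)-m}\prod_{i=1}^mG_i(x),\qquad
 G_i(x)=\sum_{0\le\ell<\beta_i}\mathsf v_\ell(\Sph^{N-1})\big|_{z=-1}\,\big(x^\ell-x^{\min\{\ell+1,\beta_i\}}\big).
\]
If $N$ is even or $\beta_i\le1$, the sum gives $G_i=1-x^{\beta_i}$. Otherwise only $\ell=0,1$ contribute, and $G_i=1-2x+x^{\min\{\beta_i,2\}}$. Expanding gives the two formulas of \cite[Theorem~1.1]{AHWZ}.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:solvability}]
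\textbf{Step 1:} (a) implies (b). If \eqref{eq:main} has no solution for some $h$, then the low sublevels are contractible by Lemma~\ref{lem:descent}(ii). By Theorem~\ref{thm:homotopy}, so is $\B_r$.

\textbf{Step 2:} (b) implies (c). We may assume $\beta_*<1$ and $p_*=p_1=0$, since otherwise $\W=(0,\infty)$. Let $u_j$ solve \eqref{eq:main} with
\[
 h_j(x)=(j^{-2}+|x|^2)^{-N}.
\]
Let $H_j$ be the corresponding weights and $f_j$ the right-hand sides. Since $u_j\ge0$ and $\int_\Om H_j\to\infty$, we have $b_j=\rho/\int_\Om H_je^{u_j}\to0$. By (F2), Lemma~\ref{lem:local} applies with $G=\Om$ and $F=P$. Part (ii) applies at every point other than $0$. Part (i) applies at $0$, because $x\cdot\nabla h_j\le0$. Hence, in $\Om$,
\[
 f_j\rightharpoonup c_N\Big(\sigma_0\delta_0+\sum_{x\in c}\beta(x)\delta_x\Big),\qquad 0\le\sigma_0\le\beta_*,
\]
for a finite set $c\subset\Om\setminus\{0\}$. We show below that no mass escapes to $\pa\Om$. It then follows that $r=\beta(c)+\sigma_0$. Since $r\notin\Sigma$, we get $\sigma_0>0$ and $r\in\W$.

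Near $\pa\Om$, the functions $\ln H_j$ are bounded in $C^1$. The first paragraph of the proof of Lemma~\ref{lem:local} applies there too, with the boundary estimates in \cite[Lemma~2.2 and Appendix~A]{EM15}. Thus, outside a finite set, $f_j\to0$ and $u_j\to U$ locally in $C^1$ up to $\pa\Om$. Fix an exceptional point $p\in\pa\Om$.

The zero extension of $U$ is nonnegative and $N$-subharmonic in a punctured neighborhood of $p$. By (F2) and Poincar\'e's inequality, its mean on $B_{2R}(p)\setminus B_{R/2}(p)$ is bounded uniformly for small $R$. The local maximum estimate shows that $U$ is bounded near $p$. Testing with $\min\{u_j,k\}$ gives $\int_{\{u_j<k\}}|\nabla u_j|^N\le k\rho$. Hence $\nabla U\in L^N$ near $p$.

Fix a small $R_0$. On $\Om\cap B_{R_0}(p)$, subtract two identities (F5) whose centers differ by $\nu(p)$. The interior integral, the integral over $\Om\cap\pa B_{R_0}(p)$, and the integral of $f_j=b_jH_j$ over $\pa\Om\cap B_{R_0}(p)$ are bounded. On this last set the gradient terms equal $\frac{N-1}N|\nabla u_j|^N\nu\cdot\nu(p)$, and $\nu\cdot\nu(p)\ge1/2$. Therefore
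\[
 \int_{\pa\Om\cap B_{R_0}(p)}|\nabla u_j|^N\le C.
\]
For $R<R_0$, the divergence theorem and H\"older's inequality now give
\[
 \limsup_{j\to\infty}\int_{\Om\cap B_R(p)}f_j\le CR^{1/q}+C\Big(R\int_{\Om\cap\pa B_R(p)}|\nabla U|^N\Big)^{1/q}.
\]
Since $\nabla U\in L^N$ near $p$, the right side tends to zero along a sequence $R\to0$. So no mass concentrates at $p$.

\textbf{Step 3:} (c) implies (a) under (i), (ii) or (iii). By Theorems~\ref{thm:homotopy} and \ref{thm:betti}, it is enough to find one nonzero term in \eqref{eq:P} over $\F_2$. By Lemma~\ref{lem:nonzero}, the factors $\mathsf v_{\ell_i}(\Sph^{N-1})$ never vanish. Write
\[
 r=k+\beta_I+s,\qquad k\in\N_0,\quad I\subset\{i:p_i\ne p_*\},\quad 0<s\le\beta_*,
\]
with $\beta_I=\sum_{i\in I}\beta_i$ and $|I|$ as small as possible.

Suppose first that $I=\varnothing$. Then $s<\beta_*$ by nonresonance. The term with $\ell=(k,0,\dots,0)$ and $\nu=0$ equals $\mathsf v_k(\overline\Om)$. It is nonzero if $k=0$, which is forced by (ii). Under (i) it is nonzero by Lemma~\ref{lem:nonzero}.

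Under (iii), let $k\ge1$ and let $\beta_1\le\beta_2$ be the two least weights. Take $\ell=0$ and $\iota=1$, and let $\nu_2=k$ be the only nonzero entry of $\nu$. Since $\beta_1\le1-\beta_2$, the polynomial $\mathsf t(\beta_1,1-\beta_2;s+1-\beta_2)$ contains the term $z$.

Suppose now that $I\ne\varnothing$. Then $\beta_*<1$, and we may assume $p_*=p_1$. Put $\ell_i=\lceil\beta_i\rceil-1$ for $i\in I$, and $\ell_i=0$ for all other indices, including $i=0$. For $i\in I$ we have $b_i=\beta_i-\ell_i$ and
\[
 r=(k+\ell_i)+\beta_{I\setminus\{i\}}+(s+b_i)=(k+\ell_i+1)+\beta_{I\setminus\{i\}}+(s+b_i-1).
\]
Minimality of $|I|$ therefore gives
\begin{equation}\label{eq:minimal}
 \beta_1<s+b_i\le1\qquad(i\in I).
\end{equation}
For $i\notin I$ we have $b_i\ge b_1=\beta_1$. So we may choose $\iota\in I\cup\{1\}$. The set $J=(I\cup\{1\})\setminus\{\iota\}$ is nonempty. Choose $\nu$ with support $J$ and $|\nu|=|J|+k$. The last argument of $\mathsf t$ in \eqref{eq:T} is then
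\[
 s'=s+b_\iota-\beta_1.
\]
By \eqref{eq:minimal}, $0<s'\le\min\{s,b_\iota\}$ and $s'\le1-b_j$ for every $j\in J$. Hence the empty set contributes to \eqref{eq:t}, and this term of \eqref{eq:P} is nonzero. None of (i)--(iii) was needed in this case.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:positive}]
By Theorem~\ref{thm:solvability} and Lemma~\ref{lem:nonzero}, it suffices to find $\ell$ with $\ell_0=0$ and $\mathsf T(b(\ell);r-|\ell|)\ne0$.

(i) Fix $i$. Take $0\le\ell_i<\beta_i$, and $0\le\ell_j\le\lfloor\beta_j\rfloor-1$ for the other $j\ge1$. Then $b_j=1$ for $j\ne i$. The term $\nu=0$ is nonzero for $r\in(|\ell|,|\ell|+b_i]$. Since $\beta_i>1$, these intervals cover $\big(0,\beta_i+\sum_{j\ne i}(\lfloor\beta_j\rfloor-1)\big]$.

(ii) Take $\ell_1=\lfloor\beta_1\rfloor$, $\ell_2=\lfloor\beta_2\rfloor$, all other $\ell_j=0$, and $\iota=1$. Let $\nu_2=k-|\ell|+1$ be the only nonzero entry of $\nu$. The corresponding factor in \eqref{eq:T} is $\mathsf t(b_1,1-b_2;r-k-b_2)$. It equals one, because $0<r-k-b_2<\min\{b_1,1-b_2\}$.
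\end{proof}

\begin{thebibliography}{99}
\bibitem{ABL17}
M. Ahmedou, M. Ben Ayed, and M. Lucia, On a resonant mean field type equation: A ``critical point at infinity'' approach, \emph{Discrete Contin. Dyn. Syst.} \textbf{37} (2017), 1789--1818.

\bibitem{AHWZr}
M. Ahmedou, Z. Hu, H. Wang, and L. Zhang, Morse theory and topological degree for resonant mean field equations on Riemann surfaces with boundary, preprint (2026), arXiv:2610.41760.

\bibitem{AHWZ}
M. Ahmedou, Z. Hu, H. Wang, and L. Zhang, Weighted barycenter sets and singular $N$-mean field equations with arbitrary exponents, preprint (2026), arXiv:2611.38869.

\bibitem{ATW26}
M. Ahmedou, Z. Tang, and H. Wang, Topological degree for singular $N$-mean field equations, preprint (2026), arXiv:2610.20281.

\bibitem{BM13}
D. Bartolucci and A. Malchiodi, An improved geometric inequality via vanishing moments, with applications to singular Liouville equations, \emph{Comm. Math. Phys.} \textbf{322} (2013), 415--452.

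\bibitem{BCR98}
J. Bochnak, M. Coste, and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, Berlin, 1998.

\bibitem{C14}
A. Carlotto, On the solvability of singular Liouville equations on compact surfaces of arbitrary genus, \emph{Trans. Amer. Math. Soc.} \textbf{366} (2014), 1237--1256.

\bibitem{CM12}
A. Carlotto and A. Malchiodi, Weighted barycentric sets and singular Liouville equations on compact surfaces, \emph{J. Funct. Anal.} \textbf{262} (2012), 409--450.

\bibitem{CL03}
C.-C. Chen and C.-S. Lin, Topological degree for a mean field equation on Riemann surfaces, \emph{Comm. Pure Appl. Math.} \textbf{56} (2003), 1667--1727.

\bibitem{CL15}
C.-C. Chen and C.-S. Lin, Mean field equation of Liouville type with singular data: Topological degree, \emph{Comm. Pure Appl. Math.} \textbf{68} (2015), 887--947.

\bibitem{DM08}
Z. Djadli and A. Malchiodi, Existence of conformal metrics with constant $Q$-curvature, \emph{Ann. of Math.} (2) \textbf{168} (2008), 813--858.

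\bibitem{D58}
A. Dold, Homology of symmetric products and other functors of complexes, \emph{Ann. of Math.} (2) \textbf{68} (1958), 54--80.

\bibitem{DHM00}
G. Dolzmann, N. Hungerb\"uhler, and S. M\"uller, Uniqueness and maximal regularity for nonlinear elliptic systems of $n$-Laplace type with measure valued right hand side, \emph{J. Reine Angew. Math.} \textbf{520} (2000), 1--35.

\bibitem{EM15}
P. Esposito and F. Morlando, On a quasilinear mean field equation with an exponential nonlinearity, \emph{J. Math. Pures Appl.} \textbf{104} (2015), 354--382. We use the numbering of arXiv:1410.6779.

\bibitem{KK11}
S. Kallel and R. Karoui, Symmetric joins and weighted barycenters, \emph{Adv. Nonlinear Stud.} \textbf{11} (2011), 117--143.

\bibitem{KV86}
S. Kichenassamy and L. V\'eron, Singular solutions of the $p$-Laplace equation, \emph{Math. Ann.} \textbf{275} (1986), 599--615; erratum, \textbf{277} (1987), 352.

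\bibitem{L07}
M. Lucia, A deformation lemma with an application to a mean field equation, \emph{Topol. Methods Nonlinear Anal.} \textbf{30} (2007), 113--138.

\bibitem{M08}
A. Malchiodi, Morse theory and a scalar field equation on compact surfaces, \emph{Adv. Differential Equations} \textbf{13} (2008), 1109--1129.

\bibitem{MR11}
A. Malchiodi and D. Ruiz, New improved Moser--Trudinger inequalities and singular Liouville equations on compact surfaces, \emph{Geom. Funct. Anal.} \textbf{21} (2011), 1196--1217.

\bibitem{M71}
J. Moser, A sharp form of an inequality by N. Trudinger, \emph{Indiana Univ. Math. J.} \textbf{20} (1970/71), 1077--1092.

\bibitem{PW13}
J. Pakianathan and T. Winfree, Threshold complexes and connections to number theory, \emph{Turkish J. Math.} \textbf{37} (2013), 511--539.
\end{thebibliography}
\end{document}
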